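\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The graph $\infty$-Laplacian and semi-supervised learning\\ above the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lipschitz learning on random geometric graphs of bounded average degree, and prove that it has a continuum limit throughout the supercritical phase of percolation. The limit is $\infty$-harmonic for a metric that, in contrast with the dense case, can depend on the distribution of the unlabeled data. For uniform data and connection radius $h$ we obtain the rate $h^{1/5}$, up to logarithms, at every supercritical degree. The best previous rate for sparse graphs was $h^{1/9}$, and required logarithmic degree and special weights. Both results follow from a barrier argument showing that $\infty$-harmonic functions depend on the underlying metric in a H\"older continuous way, with the optimal exponent $1/3$.
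\end{abstract}

\section{Introduction}

In many learning problems data is plentiful and labels are scarce. Graph-based semi-supervised methods join similar data points by edges and spread the known labels along them. The cost of doing so is governed by the number of edges, so the graphs used in practice are very sparse: each point has a handful of neighbors, however large the data set may be. Most of the theory, on the other hand, concerns graphs whose degrees tend to infinity.

Consider a graph with vertices $\X$ and edge weights $w_{xy}$, and labels $g$ given on $\O\subset\X$. The classical approach extends $g$ harmonically \cite{zhu}, but the extension becomes nearly constant when there are few labels \cite{nadler}. This can be cured by using a $p$-Laplacian with $p$ larger than the dimension of the data \cite{elalaoui,slepcev,calderGame}. The endpoint $p=\infty$ is \emph{Lipschitz learning} \cite{kyng}, in which one solves
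\begin{equation}\label{eq:intro}
\max_{y\sim x}w_{xy}(u(y)-u(x))+\min_{y\sim x}w_{xy}(u(y)-u(x))=0\quad\mbox{for }x\in\X\setminus\O,
\end{equation}
with $u=g$ on $\O$.

The standard model for the large data limit consists of $n$ random points in $d$ dimensions, joined when their distance is at most $h_n$. A typical degree is then of order $nh_n^d$. The graph becomes connected when $nh_n^d$ is of order $\log n$, but it has a giant component as soon as $nh_n^d$ exceeds a constant, the \emph{percolation threshold}.

Calder \cite{calderLip} proved that solutions of \eqref{eq:intro} converge to an $\infty$-harmonic function when the degree grows like a suitable power of $n$. The limit does not depend on the distribution of the unlabeled data, as predicted in \cite{elalaoui}, and this is regarded as the main weakness of the method. Roith and Bungert \cite{roith} proved $\Gamma$-convergence of the Lipschitz constants for $nh_n^d\gg\log n$, and Bungert, Calder and Roith \cite{bcr1} obtained convergence rates for solutions in the same range. In \cite{bcr2}, which is the work closest to ours, they used first-passage percolation to reach degrees of order $\log n$. For uniformly distributed points and the singular weights $w_{xy}=1/|x-y|$, they proved the rate $h_n^{1/9}$ up to logarithms.

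These results all stop at the connectivity scale. For the linear graph Laplacian, the regime of bounded degree has been treated by homogenization methods \cite{braides,av}, which rely on the Dirichlet energy. To our knowledge it has remained open whether Lipschitz learning has a continuum limit in this regime, and what the limit is. The difficulty is that the operator in \eqref{eq:intro} is then not consistent with any differential operator.

In this paper we settle this problem in the whole supercritical phase and in every dimension $d\geq2$. Our argument resembles the one that Calder \cite{calderGame} used for the game theoretic $p$-Laplacian on dense graphs. An exact solution is bent into a strict barrier, the strictness absorbs the random error, and the barrier is patched where it degenerates. At bounded degree this cannot be done one edge at a time. We do it on balls containing many vertices, where graph \emph{distances} are consistent even though the graph operator is not.

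\subsection{Main results}\label{sec:main}

We work on the flat torus $\T^d=\R^d/\Z^d$, $d\geq2$, with distance $|x-y|$. Let $\X_n$ consist of $n$ independent points with a continuous density $f>0$. Let $\Phi$ be a Borel function that vanishes on $(1,\infty)$ and satisfies, for some $K\geq1$,
\begin{equation}\label{eq:Phi}
1\leq\Phi(s)\leq K/s\quad\mbox{for }0<s\leq1.
\end{equation}
This includes the unit weights $\Phi=1$ and the singular weights $\Phi(s)=1/s$ on $(0,1]$. We write $x\sim y$ if $0<|x-y|\leq h_n$, and set $w_n(x,y)=\Phi(|x-y|/h_n)$. Let $\Cn$ be a connected component of this graph with the largest diameter in $\T^d$. We denote by $\lambda_c=\lambda_c(d)\in(0,\infty)$ the critical intensity for percolation of a Poisson process in $\R^d$ with connection radius $1$ (see \cite{penrose}).

Let $\O\subset\T^d$ be any nonempty closed set, for instance a finite set or the complement of a domain, and let $g:\T^d\to\R$ be Lipschitz. The labeled vertices form a nonempty set $\O_n\subset\Cn$, and $d_H(\O_n,\O)$ denotes its Hausdorff distance from $\O$. Let $u_n:\Cn\to\R$ be the solution of
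\begin{equation}\label{eq:graph}
\left.\begin{array}{rll}
\displaystyle\max_{y\sim x}w_n(x,y)(u_n(y)-u_n(x))+\min_{y\sim x}w_n(x,y)(u_n(y)-u_n(x))&=0&\mbox{in }\Cn\setminus\O_n\\
u_n&=g&\mbox{on }\O_n.
\end{array}\right\}
\end{equation}

The limit is described by comparison with cones.

\begin{definition}\label{def:cones}
Let $(X,\rho)$ be a compact geodesic space and let $Y\subset X$ be closed and nonempty. A function $u\in C(X)$ is \emph{$\infty$-subharmonic} in $X\setminus Y$ if for every open $V\subset X\setminus Y$, every $z\in X\setminus V$, and all $a\geq0$ and $b\in\R$,
\[u\leq b+a\rho(\cdot,z)\mbox{ on }\partial V\quad\mbox{implies}\quad u\leq b+a\rho(\cdot,z)\mbox{ in }V.\]
It is \emph{$\infty$-superharmonic} if $-u$ is $\infty$-subharmonic, and \emph{$\infty$-harmonic} if it is both.
\end{definition}

Every Lipschitz function on $Y$ has a unique $\infty$-harmonic extension, which is its absolutely minimizing Lipschitz extension \cite{juutinen,champion,pssw}. For the flat metric on $\T^d$ this is the viscosity solution of $\Delta_\infty u=0$ \cite{jensen,ceg}, where $\Delta_\infty u=|\nabla u|^{-2}\sum_{i,j}u_{x_ix_j}u_{x_i}u_{x_j}$.

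Our first result identifies the continuum limit at bounded degree.

\begin{theorem}\label{thm:main}
There is a continuous nonincreasing function $\mu:(\lambda_c,\infty)\to(0,\infty)$, depending only on $d$ and $\Phi$, with the following property. Suppose that
\begin{equation}\label{eq:super}
nh_n^d\to\lambda<\infty\quad\mbox{and}\quad\lambda\min_{\T^d}f>\lambda_c.
\end{equation}
Let $u$ be the $\infty$-harmonic extension of $g|_\O$ for the metric
\begin{equation}\label{eq:metric}
\rho_*(x,y)=\inf\Big\{\int_\gamma\mu(\lambda f)\,ds\,:\,\gamma\mbox{ joins }x\mbox{ to }y\Big\}.
\end{equation}
Then with probability one, $\max_{\Cn}|u_n-u|\to0$ whenever $d_H(\O_n,\O)\to0$. For unit weights, $\mu$ is strictly decreasing.
\end{theorem}

For uniform data we have a rate, which holds for bounded and unbounded degrees alike.

\begin{theorem}\label{thm:rate}
Let $f\equiv1$ and $\lambda_0>\lambda_c$. There exist $C,c>0$, depending only on $d$, $K$ and $\lambda_0$, such that if $nh_n^d\geq\lambda_0$, then the following holds with probability at least $1-C\exp(-c\log^2n)$. For all choices of $\O$, $\O_n$ and $g$,
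\begin{equation}\label{eq:rate}
\max_{\Cn}|u_n-u|\leq C\Lip(g)\left(h_n^{1/5}(\log n)^{12(d+1)}+d_H(\O_n,\O)\right),
\end{equation}
where $u$ solves $\Delta_\infty u=0$ in $\T^d\setminus\O$ with $u=g$ on $\O$.
\end{theorem}

Both theorems rest on a deterministic estimate. A \emph{correspondence} between compact metric spaces $X$ and $X'$ is a closed set $R\subset X\times X'$ that projects onto both factors.

\begin{theorem}\label{thm:stability}
Let $(X,\rho)$ and $(X',\rho')$ be compact geodesic spaces of diameter at most $D$. Let $\eps>0$ and $\chi\in[0,1)$, and let $R$ be a correspondence such that
\begin{equation}\label{eq:distortion}
|\rho(x,y)-\rho'(x',y')|\leq\eps^{1-\chi}\big(\eps+\min\{\rho(x,y),\rho'(x',y')\}\big)^\chi
\end{equation}
for all $(x,x'),(y,y')\in R$. Let $u$ be $\infty$-subharmonic in $X\setminus Y$, let $v$ be $\infty$-superharmonic in $X'\setminus Y'$, and suppose both are $\Lambda$-Lipschitz. Then for all $(x,x')\in R$
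\begin{equation}\label{eq:stability}
u(x)-v(x')\leq\sup_{\substack{(y,y')\in R\\ y\in Y\text{ or }y'\in Y'}}\big(u(y)-v(y')\big)+C\Lambda D\left(\frac{\eps}{D}\right)^{\frac{1-\chi}{3-\chi}},
\end{equation}
where $C$ depends only on $\chi$. For $\chi=0$ the exponent $1/3$ cannot be improved.
\end{theorem}

We comment on these statements before turning to the proofs.

\begin{remark}
The threshold $\lambda_c$ cannot be lowered. If $f\equiv1$ and $nh_n^d\to\lambda<\lambda_c$, then with high probability every component has $O(\log n)$ vertices \cite[Chapter 10]{penrose}, so labels do not travel a macroscopic distance. Above the threshold, Theorem \ref{thm:consistency} shows that every point of $\T^d$ lies within $h_n(\log n)^C$ of $\Cn$. Thus the term $d_H(\O_n,\O)$ can be dropped from \eqref{eq:rate} if each point of $\O$ labels its nearest vertex in $\Cn$.
\end{remark}

\begin{remark}
Formally, the limit in Theorem \ref{thm:main} solves
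\[\Delta_\infty u=\nabla\log\mu(\lambda f)\cdot\nabla u.\]
For example, suppose $f$ depends only on $x_1$, and $\O$ consists of two nearby points with different labels on a line parallel to $e_1$. The segment between them is a geodesic for $\rho_*$, and by Lemma \ref{lem:lip} the slope of $u$ along it is proportional to $\mu(\lambda f)$. For unit weights, $u$ therefore varies more slowly where the data is denser. So at bounded degree Lipschitz learning does use the distribution of the unlabeled data, without any reweighting of the graph.
\end{remark}

\begin{remark}
We do not claim that the exponent $1/5$ is optimal. It comes from $\chi=1/2$ in Theorem \ref{thm:stability}, and a better power bound on the error in graph distances would improve it. The case $\chi=0$ is a stability estimate in the Gromov--Hausdorff distance, and needs no Euclidean structure.
\end{remark}

\begin{remark}
Taking maxima over balls to obtain finite difference inequalities is an idea of Armstrong and Smart \cite{as}. It was brought to graphs, together with the reduction to graph distances, in \cite{bcr1,bcr2}. The patching in Lemma \ref{lem:patch} is that of Crandall, Gunnarsson and Wang \cite{cgw} (see also \cite{jensen,naor}). What is new in the proof of Theorem \ref{thm:stability} is an induction over the size of the slope, with a different radius at each step. This is what raises the exponent from $1/9$ to $1/5$. Section \ref{sec:consistency} uses standard methods of first-passage percolation. Related distance estimates for a fixed homogeneous model appear in \cite{garet,yao,delima}; we give full proofs because we need uniformity in the intensity.
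\end{remark}

Section \ref{sec:max} collects consequences of the maximum principle. Section \ref{sec:consistency} proves consistency of the graph distance, and Section \ref{sec:stability} proves \eqref{eq:stability}. Theorems \ref{thm:main} and \ref{thm:rate} are deduced in Section \ref{sec:conv}. The appendix shows that the exponent $1/3$ is optimal.

\section{The maximum principle}\label{sec:max}

The facts in this section are well known (see \cite{ceg,pssw}), and we include their short proofs. We regard a finite connected graph with edge lengths $\ell_{xy}>0$ as a compact geodesic space, by replacing each edge with an interval of that length. Functions on the vertices are extended linearly along edges.

\begin{lemma}\label{lem:graph}
Let $X$ be such a graph and $Y$ a nonempty set of vertices. If
\begin{equation}\label{eq:sub}
\max_{y\sim x}\frac{u(y)-u(x)}{\ell_{xy}}+\min_{y\sim x}\frac{u(y)-u(x)}{\ell_{xy}}\geq0
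\end{equation}
at every vertex $x\notin Y$, then $u$ is $\infty$-subharmonic in $X\setminus Y$.
\end{lemma}

\begin{proof}
Let $V,z,a,b$ be as in Definition \ref{def:cones}. Suppose $u-b-a\rho(\cdot,z)$ is nonpositive on $\partial V$ and positive somewhere in $V$. Increasing $a$ slightly, we may assume that $a$ is not the absolute slope of $u$ on any edge. Let $x\in V$ be a maximum point over $\overline V$. As we leave $x$ along a geodesic toward $z$, the function $u$ decreases at a rate at least $a$, and hence greater than $a$. By \eqref{eq:sub}, or by linearity if $x$ is interior to an edge, $u$ increases at a rate greater than $a$ in some other direction. This contradicts maximality.
\end{proof}

We give the edges of $\Cn$ the lengths $h_n/w_n(x,y)$, and denote the resulting space by $(M_n,\rho_n)$. Problem \eqref{eq:graph} has a solution with values in $[\min g,\max g]$. Indeed, solving the equation at each unlabeled vertex for the value at that vertex defines a continuous self-map of the set of such functions with the given labels, and Brouwer's theorem applies. By Lemma \ref{lem:graph}, any solution is the $\infty$-harmonic extension of $g|_{\O_n}$ to $M_n$, so it is unique.

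For the rest of this section, $X$ and $Y$ are as in Definition \ref{def:cones}. The next proof is the two-step barrier argument used for \cite[Theorem 2]{calderGame}, with the distance function as the barrier.

\begin{lemma}\label{lem:lip}
If $u$ is $\infty$-harmonic in $X\setminus Y$ and $\Lambda$-Lipschitz on $Y$, then it is $\Lambda$-Lipschitz on $X$.
\end{lemma}

\begin{proof}
For $y\in Y$, comparison in $X\setminus Y$ gives $|u-u(y)|\leq\Lambda\rho(\cdot,y)$ on $X$. For $x\notin Y$ this says that $|u-u(x)|\leq\Lambda\rho(\cdot,x)$ on $Y\cup\{x\}$. A second comparison, in $X\setminus(Y\cup\{x\})$, extends the inequality to $X$.
\end{proof}

Let $B(x,t)$ be the closed ball, and write
\[u^t(x)=\max_{B(x,t)}u\quad\mbox{and}\quad u_t(x)=\min_{B(x,t)}u.\]
By compactness, $u^t$ is upper semicontinuous and $u_t$ is lower semicontinuous.

\begin{lemma}\label{lem:slope}
Let $u$ be $\infty$-subharmonic in $X\setminus Y$.
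\begin{enumerate}
\item[(i)] For $x\notin Y$, the function $t\mapsto u^t(x)$ is convex on $[0,\dist(x,Y))$. The slope
\[Su(x):=\lim_{t\to0^+}\frac{u^t(x)-u(x)}{t}\]
is upper semicontinuous on $X\setminus Y$.
\item[(ii)] If $0<t<\dist(x,Y)$ and $z\in B(x,t)$ satisfies $u(z)=u^t(x)$, then
\[Su(z)\geq\frac{u(z)-u(x)}{t}\geq Su(x).\]
\item[(iii)] If a curve of length $l$ lies in $\{x\notin Y:Su(x)\leq s\}$, except possibly for its endpoints, then the values of $u$ at its endpoints differ by at most $sl$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq a<b<\dist(x,Y)$, compare $u$ on $\{a<\rho(\cdot,x)<b\}$ with the cone centered at $x$ that equals $u^a(x)$ at distance $a$ and $u^b(x)$ at distance $b$. This gives convexity. Hence $Su$ is locally an infimum of upper semicontinuous functions, which proves (i).

In (ii), set $m=(u(z)-u(x))/t$. Convexity gives $m\geq Su(x)$, and we may assume $m>0$. It also gives $u\leq u(x)+m\rho(\cdot,x)$ on $B(x,t)$, so $\rho(x,z)=t$. Let $y$ lie on a geodesic from $x$ to $z$, at a small distance $a>0$ from $z$. Then $u^a(y)-u(y)\geq u(z)-u(y)\geq ma$. For fixed $0<b<\dist(z,Y)$ and small $a$, convexity yields $u^b(y)-u(y)\geq mb$. Sending $a\to0$ and then $b\to0$ gives $Su(z)\geq m$.

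For (iii), parametrize the curve by arclength, in either direction. The upper right Dini derivative of $u$ along it is at most $s$ at every interior point.
\end{proof}

\section{Consistency}\label{sec:consistency}

In this section we show that $\rho_n$ is close to a deterministic metric. Set
\begin{equation}\label{eq:epsn}
\eps_n=h_n(\log n)^{60(d+1)}.
\end{equation}

\begin{theorem}\label{thm:consistency}
There is a continuous nonincreasing function $\mu:(\lambda_c,\infty)\to[1/K,\infty)$ for which the following holds. In each of the two cases below, with probability at least $1-C\exp(-c\log^2n)$, every point of $\T^d$ is within $\eps_n$ of $\Cn$, and the stated estimate holds for all $x,y\in\Cn$.
\begin{enumerate}
\item[(i)] If $f\equiv1$, $nh_n^d\geq\lambda_0>\lambda_c$ and $\eps_n\leq1$, then for a deterministic $\sigma_n\in[1/K,C]$,
\[\big|\rho_n(x,y)-\sigma_n|x-y|\big|\leq C\eps_n^{1/2}(\eps_n+|x-y|)^{1/2}.\]
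Here $C$ and $c$ depend only on $d$, $K$ and $\lambda_0$.
\item[(ii)] If \eqref{eq:super} holds, then $|\rho_n(x,y)-\rho_*(x,y)|\leq\delta_n$ for a deterministic sequence $\delta_n\to0$.
\end{enumerate}
The same is true when $\X_n$ is replaced by a Poisson process of intensity $nf$.
\end{theorem}

Throughout the section we rescale so that the connection radius is $1$. The vertices form a Poisson process $\omega$, either on $\R^d$ or on the torus $\T^d_N=\R^d/N\Z^d$. An edge $xy$ has \emph{cost} $1/\Phi(|x-y|)$, which lies between $|x-y|/K$ and $1$, and $\rho_\omega(x,y)$ is the least cost of a path from $x$ to $y$. The word \emph{length} refers to Euclidean length.

\subsection{Concentration of measure}

Since $\rho_\omega$ can be infinite, we allow expensive jumps, in the spirit of \cite{garet}. Fix $A\geq1$. A \emph{route} is a finite chain of steps. Each step is either an edge, with its usual cost, or a straight \emph{jump} between two arbitrary points $z,z'$ of space, with cost $A(1+|z-z'|)$. Let $T_A(x,y)$ be the least cost of a route from $x$ to $y$. Then $T_A$ is a metric, it is nondecreasing in $A$ and nonincreasing in $\omega$, and
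\begin{equation}\label{eq:Tbounds}
|x-y|/K\leq T_A(x,y)\leq A(1+|x-y|).
\end{equation}
Only routes of length at most $KA(1+|x-y|)$ need to be considered. So $T_A(x,y)$ depends only on the vertices within that distance of $x$, a property we call \emph{locality}. Since consecutive jumps can be merged, an optimal route exists.

We use Talagrand's convex distance inequality \cite[Theorem 4.1.1]{talagrand} in the following form. Let $E,E'$ be events in a finite product of probability spaces. Suppose that for each $\omega\in E$ there is a set of at most $m$ coordinates such that every $\omega'\in E'$ differs from $\omega$ in at least $k$ of them. Then
\begin{equation}\label{eq:talagrand}
\P(E)\P(E')\leq\exp(-k^2/4m).
\end{equation}

\begin{proposition}\label{prop:conc}
Let $\omega$ have constant intensity $\lambda>0$ on $\R^d$. There is $\mu_A(\lambda)\in[1/K,A]$, nondecreasing in $A$, and continuous and nonincreasing in $\lambda$, such that
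\begin{equation}\label{eq:conc}
\P\left(\big|T_A(x,y)-\mu_A(\lambda)|x-y|\big|\geq tA^{3/2}r^{1/2}\right)\leq Ce^{-ct^2}
\end{equation}
whenever $r\geq\max\{1,|x-y|\}$ and $t\geq C\sqrt{\log2r}$. The constants depend only on $d$ and $K$.
\end{proposition}

\begin{proof}
We write $T=T_A$ and proceed in two steps.

1. Partition $\R^d$ into unit cubes. By locality, $T(x,y)$ is a function of the independent configurations in finitely many of them. An optimal route for $\omega$ meets at most $CAr$ cubes. Suppose $\omega'$ differs from $\omega$ in $k$ of these. For each such cube $Q$ in turn, consider the edges of the current route having an endpoint in $Q$. If there are any, replace the part of the route from the first to the last of them, inclusive, by a single jump. This jump has length at most $\sqrt d+2$. The final route is admissible for $\omega'$, so $T(x,y;\omega')\leq T(x,y;\omega)+CAk$. By \eqref{eq:talagrand},
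\[\P\big(T(x,y)\leq a\big)\,\P\big(T(x,y)\geq a+tA^{3/2}r^{1/2}\big)\leq e^{-ct^2}\]
for all $a\in\R$ and $t>0$. This is Gaussian concentration about a median, and therefore about the mean:
\begin{equation}\label{eq:mean}
\P\left(|T(x,y)-\E T(x,y)|\geq tA^{3/2}r^{1/2}\right)\leq Ce^{-ct^2}.
\end{equation}

2. We estimate the mean using rotation invariance, following Howard and Newman \cite{howard}. We have $\E T(x,y)=m(|x-y|)$ for a subadditive, locally bounded function $m$. Hence $m(r)/r$ converges as $r\to\infty$ to its infimum, which we call $\mu_A(\lambda)$. Its bounds and monotonicity are inherited from $T$.

Let $r\geq1$, and let $\Sigma$ be a $1$-net of the sphere $\{|z|=r\}$ with at most $Cr^{d-1}$ points. Cut an optimal route from $0$ to $2re_1$ where it first meets $\partial B(0,r)$ and where it last meets $\partial B(2re_1,r)$. Adding jumps of bounded length to the first and last parts, we find
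\[T(0,2re_1)\geq\min_{z\in\Sigma}T(0,z)+\min_{z\in\Sigma}T(2re_1+z,2re_1)-CA.\]
Taking expectations, and using \eqref{eq:mean} with a union bound, gives
\[m(2r)\geq2m(r)-CA^{3/2}(r\log2r)^{1/2}.\]
Divide by $2r$ and sum over the radii $r,2r,4r,\dots$ to obtain
\begin{equation}\label{eq:bias}
0\leq m(r)-\mu_A(\lambda)r\leq CA^{3/2}(r\log2r)^{1/2}.
\end{equation}
With \eqref{eq:mean} this proves \eqref{eq:conc} for $|x-y|\geq1$, and the remaining case follows from \eqref{eq:Tbounds}. Finally, $m(r)$ is continuous in $\lambda$ because $T(0,re_1)$ is bounded and local. By \eqref{eq:bias}, $\mu_A$ is a uniform limit of continuous functions.
\end{proof}

\subsection{Local connectivity}

We next show that jumps are never used between vertices of the giant component, provided $A$ is large enough. Let $Q(x,L)=x+[-L,L]^d$. An \emph{$L$-path} is a path in the graph, possibly with repeated vertices, whose diameter in the maximum norm is at least $L$. We call a point $x$ \emph{$L$-good} if
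\begin{enumerate}
\item[(a)] $Q(x,L)$ contains an $L$-path, and
\item[(b)] any two $L$-paths in $Q(x,4L)$ are connected by a path in $Q(x,5L)$.
\end{enumerate}
We use the following result of Penrose and Pisztora \cite{pisztora} (see also \cite[Chapter 10]{penrose}). Fix a constant intensity $\lambda>\lambda_c$ and a number $\beta\in(0,1)$. With probability tending to one as $s\to\infty$, the graph on the vertices in $[0,s]^d$ has exactly one component whose diameter in the maximum norm is at least $\beta s$. In particular, the probability that a given point is $L$-good tends to one as $L\to\infty$.

\begin{lemma}\label{lem:good}
For every $\lambda_0>\lambda_c$ there exist $M,\eta,C,c>0$ with the following property. Suppose $\omega$ has an intensity function $\nu\geq\lambda_0$ on $\R^d$ whose oscillation on each cube $Q(x,5M)$ is at most $\eta$. Then for all $x$ and all $L\in\{100,100^2,\dots\}$,
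\[\P(x\mbox{ is not }L\mbox{-good})\leq C\exp(-cL^{1/7}).\]
\end{lemma}

\begin{proof}
Let $q(L)$ be the supremum over $x$ of this probability.

1. We claim that $q(100L)\leq C_0q(L)^2$, with $C_0=901^{2d}$. Consider the grid $G=(x+L\Z^d)\cap Q(x,450L)$. Points at distance greater than $10L$ in the maximum norm are $L$-good independently. So outside an event of probability $C_0q(L)^2$, there is $z\in G$ such that every point of $G'=G\setminus Q(z,10L)$ is $L$-good. We show that $x$ is then $100L$-good.

For $y\in G'$ choose an $L$-path $\pi_y$ in $Q(y,L)$. If $y,y'\in G'$ are neighbors in the grid, then $\pi_y$ and $\pi_{y'}$ are connected in $Q(y,5L)$. Since $d\geq2$, the set $G'$ is connected, so all the $\pi_y$ are connected in $Q(x,500L)$. A $100L$-path in $Q(x,400L)$ has a vertex outside $Q(z,11L)$. The nearest grid point $y$ to this vertex belongs to $G'$, and the path contains an $L$-path in $Q(y,4L)$. It is therefore connected to $\pi_y$, which proves (b). Moreover, $G'$ contains a full row of $G\cap Q(x,90L)$. Joining the paths $\pi_y$ along this row proves (a).

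2. By Step 1, if $C_0q(M)\leq1/2$ for a power $M$ of $100$, then $C_0q(100^jM)\leq2^{-2^j}$ for all $j\geq0$. Since $100^{1/7}<2$, it remains to find such an $M$.

Suppose first that $\nu\equiv\lambda$. For all sufficiently large $\lambda$ we have $C_0q(100)<1/4$, because with high probability every cube in a fine partition of $Q(x,500)$ is occupied. For each $\lambda\geq\lambda_0$, the result quoted above gives a power $M$ of $100$ with $C_0q(M)<1/4$. This inequality persists for nearby $\lambda$ by continuity, and for larger powers by Step 1. By compactness, a single $M$ works for all $\lambda\geq\lambda_0$.

In general, $\omega$ can be coupled to agree on $Q(x,5M)$ with a process of constant intensity at least $\lambda_0$, except with probability $\eta(10M)^d$. We choose $\eta$ so that this is at most $1/(4C_0)$.
\end{proof}

We now pass to $\T^d_N$ with $N\geq100L$, and fix a $1$-net of it with at most $CN^d$ points. Let $\Omega_L$ be the event that every point of the net is $L$-good. If the intensity is as in Lemma \ref{lem:good}, then
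\begin{equation}\label{eq:Omega}
\P(\Omega_L)\geq1-CN^d\exp(-cL^{1/7}).
\end{equation}
We call a vertex \emph{large} if it lies on an $L$-path.

\begin{lemma}\label{lem:nojump}
There is $C_1=C_1(d)\geq1$ such that the following holds on $\Omega_L$. The large vertices form a single component, every point of $\T^d_N$ is within $L+1$ of it in the maximum norm, and $T_A=\rho_\omega$ on this component whenever $A\geq C_1L^{d+1}$.
\end{lemma}

\begin{proof}
The second assertion follows from (a). Each large vertex $p$ lies on an $L$-path in $Q(p,L+1)$. Hence two large vertices within $2L+3$ of each other in the maximum norm are connected inside a cube of side $10L$, by (b) at a net point near their midpoint. A connecting path in this cube with the fewest edges has at most two vertices in any set of diameter $1$, so its cost is at most $CL^d$. Chaining along a segment, we obtain
\begin{equation}\label{eq:crude}
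\rho_\omega(p,q)\leq CL^d(1+|p-q|)\quad\mbox{for all large }p,q.
\end{equation}
Neighbors of large vertices are large, so the first assertion follows.

Now cut a route between two large vertices at all the large vertices it visits. Consider a piece, from $p$ to $q$, that is not a single edge. It consists of $k\geq1$ jumps, of lengths $l_1,\dots,l_k$, separated by paths of Euclidean diameter at most $\sqrt dL$. Thus $1+|p-q|\leq\sqrt dL\sum_i(1+l_i)$, and the piece costs at least $A(1+|p-q|)/(\sqrt dL)$. If $C_1$ is large, then \eqref{eq:crude} lets us replace it by a path of no greater cost.
\end{proof}

\subsection{Consistency of the graph distance}

Set $L_k=100^k$ and $A_k=C_1L_k^{d+1}$, and define
\[\mu(\lambda)=\sup_{A\geq1}\mu_A(\lambda).\]

\begin{lemma}\label{lem:mu}
For every $\lambda_0>\lambda_c$ we have $\mu_{A_k}\to\mu$ uniformly on $[\lambda_0,\infty)$. On this interval $\mu$ is continuous and nonincreasing, and $1/K\leq\mu\leq C(d,K,\lambda_0)$.
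\end{lemma}

\begin{proof}
Let $A=A_{k+1}$, $r=A^8$ and $N=8KAr$, and let $\omega$ have constant intensity $\lambda\geq\lambda_0$ on $\T^d_N$. By locality, Proposition \ref{prop:conc} applies to $T_{A_k}(0,re_1)$ and $T_{A_{k+1}}(0,re_1)$. Take $t=A^{1/2}$. For $k\geq k_0(d,K,\lambda_0)$, with positive probability $\Omega_{L_k}$ occurs and neither deviation in \eqref{eq:conc} occurs. Moving $0$ and $re_1$ to nearby large vertices, we see from Lemma \ref{lem:nojump} that the two distances then differ by at most $CAL_k$. Therefore
\[|\mu_{A_{k+1}}(\lambda)-\mu_{A_k}(\lambda)|\leq r^{-1}\left(2A^2r^{1/2}+CAL_k\right)\leq CA_{k+1}^{-2}.\]
This is summable in $k$. The remaining claims follow from Proposition \ref{prop:conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consistency}]
A Poisson process of intensity $nf$ has exactly $n$ points with probability at least $c/\sqrt n$, and on this event it is distributed as $\X_n$. So it suffices to treat the Poisson case, and we may assume $n$ is large. After rescaling by $N=1/h_n$, the intensity is $\nu(x)=nh_n^df(x/N)$. In both cases it satisfies the hypothesis of Lemma \ref{lem:good} for some $\lambda_0>\lambda_c$, and $(\log n)^{60(d+1)}\leq N\leq Cn^{1/d}$.

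Let $L=L_k$ be the first power of $100$ exceeding $(\log n)^{14}$, and let $A=A_k$. By \eqref{eq:Omega} we may assume that $\Omega_L$ occurs. By Lemma \ref{lem:nojump}, the rescaled set $\Cn$ is the set of large vertices, it is as dense as claimed, and $T_A=\rho_\omega$ on it. The rest of the proof has three steps.

1. We first reduce to nearby points. Let $\rho$ be a geodesic metric on $\T^d_N$ with $|x-y|/K\leq\rho(x,y)\leq C|x-y|$. Let $\delta\geq L$ and $r\geq8\sqrt dL$, and suppose that $|\rho_\omega-\rho|\leq\delta$ for all pairs of large vertices at distance at most $r$. We claim that
\begin{equation}\label{eq:chain}
|\rho_\omega(x,y)-\rho(x,y)|\leq C\delta(1+|x-y|/r)\quad\mbox{for all large }x,y.
\end{equation}
To bound $\rho_\omega$ from above, cut a $\rho$-geodesic into at most $C(1+|x-y|/r)$ pieces of length at most $r/2$, move each division point to the nearest large vertex, and sum. For the lower bound we may assume $\rho_\omega(x,y)\leq\rho(x,y)$. An optimal path then has length at most $C|x-y|$. Cut it at vertices into at most $C(1+|x-y|/r)$ pieces of length at most $r$, and sum again.

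2. In case (i), let $\sigma_n=\mu_A(nh_n^d)$, which lies in $[1/K,C]$ by Lemma \ref{lem:mu}, and let $r=N/(16KA)$. By locality, \eqref{eq:conc} applies to each pair of net points at distance at most $r+2$. We take $t=\log n$, use a union bound, and pass from the net to arbitrary points by \eqref{eq:Tbounds}. With the required probability,
\[\big|T_A(x,y)-\sigma_n|x-y|\big|\leq CA^{3/2}(1+|x-y|)^{1/2}\log n\quad\mbox{whenever }|x-y|\leq r.\]
All distances in $\T^d_N$ are at most $CAr$, so \eqref{eq:chain} gives
\[\big|\rho_\omega(x,y)-\sigma_n|x-y|\big|\leq CA^2(1+|x-y|)^{1/2}\log n\]
for all large $x,y$. Since $A^4\log^2n\leq C\eps_n/h_n$, scaling back yields (i).

3. In case (ii), let $r=N^{1/2}$. On the ball of radius $KA(r+3)=o(N)$ about a net point $x$, the intensity is $\lambda f(x/N)+o(1)$, uniformly in $x$. On this ball we can couple $\omega$ so that it lies between two homogeneous processes with intensities $\lambda f(x/N)\pm o(1)$. Apply \eqref{eq:conc} with $t=\log n$ to both. By monotonicity, locality and Lemma \ref{lem:mu}, with the required probability
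\[T_A(x,y)=\mu(\lambda f(x/N))|x-y|+o(r)\quad\mbox{whenever }|x-y|\leq r,\]
with a uniform deterministic bound on the error. The metric $\rho(x,y)=N\rho_*(x/N,y/N)$ has the same expansion, since $\mu(\lambda f)$ is uniformly continuous and bounded below. Now \eqref{eq:chain} gives $|\rho_\omega-\rho|=o(N)$, which is (ii).
\end{proof}

We finish this section by showing that the metric really depends on the density.

\begin{proposition}\label{prop:strict}
For unit weights, $\mu$ is strictly decreasing.
\end{proposition}

\begin{proof}
Fix $\lambda>\lambda_c$ and $a>0$. Let $\omega$ have intensity $\lambda$ on $\T^d_N$, and let $N\to\infty$. Choose an integer $t\geq2$ so large that $\lambda\int_{|z|\leq1}e^{t(|z|-1)+1}\,dz\leq1/2$. By the Mecke formula and the exponential Markov inequality, the expected number of self-avoiding paths with $m$ edges and length at least $(1-1/t)m$ is at most $\lambda N^d2^{-m}$. So with probability tending to one there is no such path with $m\geq N/5$.

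Let $x$ and $y$ be the vertices of the giant component nearest to $0$ and $Ne_1/4$. By Theorem \ref{thm:consistency}(ii), with probability tending to one an optimal path between them has $m=(\mu(\lambda)+o(1))N/4$ edges, and $m\geq N/5$. Cut it into blocks of $k=4t$ edges and a remainder. Call the number of edges minus the length the \emph{deficit}. The total deficit is at least $4m/k$, and each block, as well as the remainder, has deficit at most $k$. Hence for large $N$ at least $m/k^2$ blocks have deficit at least $2$, that is, length at most $k-2$.

Add an independent Poisson process of intensity $a$. The endpoints of such a block are now joined by at most $k-1$ edges with probability at least $p=p(a,k,d)>0$. Indeed, it suffices that a new vertex falls within $1/(2k)$ of each of $k-2$ equally spaced points between the endpoints. So the conditional expectation of the new distance from $x$ to $y$ is at most $(1-p/k^2)m$. This distance is $(\mu(\lambda+a)+o(1))N/4$ with probability tending to one. Thus $\mu(\lambda+a)\leq(1-p/k^2)\mu(\lambda)$.
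\end{proof}

\section{Stability}\label{sec:stability}

Here we prove \eqref{eq:stability}. Let us first describe the idea. We compare $u$ and $v$ through finite differences on balls of radius $r$. If distances of this size are distorted by $\delta$ and the slope is $s$, the finite differences are wrong by about $s\delta$. Replacing $u$ by the strict barrier $u+\theta u^2$ gains about $\theta s^2r^2$, which absorbs the error once $\theta$ is of order $\delta/(sr^2)$. Passing to balls costs a further $sr$. The best radius therefore depends on the slope. We treat one dyadic range of slopes at a time, starting with the largest, and use the regions already treated as boundary for the next range.

The gain disappears where the slope vanishes, so we first patch the barrier there, as in \cite{cgw}.

\begin{lemma}\label{lem:patch}
Let $u$ be $\infty$-subharmonic in $X\setminus Y$, let $s>0$, and set $Z=Y\cup\{Su\geq s\}$. There exists $w\in C(X)$ such that
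\begin{equation}\label{eq:wclose}
u-2s\dist(\cdot,Z)\leq w\leq u,
\end{equation}
and such that for $0<a<b<\dist(x,Y)$
\begin{equation}\label{eq:wconvex}
\frac{w^b(x)-w^a(x)}{b-a}\geq\frac{w^a(x)-w(x)}{a}\geq s.
\end{equation}
\end{lemma}

\begin{proof}
1. The set $Z$ is closed by Lemma \ref{lem:slope}(i). Let $w=u$ on $Z$. For $x\notin Z$, let $w(x)$ be the supremum of $u(z)-sl$ over all curves of finite length $l$ that start at $x$, end at some $z\in Z$, and avoid $Z$ before their endpoint. Lemma \ref{lem:slope}(iii) gives $w\leq u$. Applied to a geodesic from $x$ to a nearest point of $Z$, it also gives the lower bound in \eqref{eq:wclose}. If $\rho(x,y)<\dist(x,Z)$, then concatenating with a geodesic shows that $|w(x)-w(y)|\leq s\rho(x,y)$. Hence $w$ is continuous. Since $w\leq u$ with equality on $Z$, for every $p\notin Y$ we have
\begin{equation}\label{eq:upper}
w(y)-w(p)\leq(\sigma(p)+o(1))\rho(p,y)\ \mbox{ as }y\to p,\quad\mbox{where }\sigma=\max\{s,Su\}.
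\end{equation}

2. We claim that
\begin{equation}\label{eq:ascent}
w^t(p)\geq w(p)+t\sigma(p)\quad\mbox{for }0<t<\dist(p,Y).
\end{equation}
Suppose $p\in Z$, and let $z$ maximize $u$ on $B(p,t)$. By Lemma \ref{lem:slope}(ii) we have $z\in Z$, and $w(z)=u(z)\geq w(p)+t\sigma(p)$.

If $p\notin Z$, then $\sigma(p)=s$. Take a curve as in the definition of $w(p)$, of length $l$ and ending at $z$. If $l\geq t$, then at the point reached after length $t$ we have $w\geq u(z)-s(l-t)$. If $l<t$, then $\dist(z,Y)>t-l$, and the first case gives $w^{t-l}(z)\geq u(z)+s(t-l)$. Either way $w^t(p)\geq u(z)-sl+st$. Taking the supremum over curves proves \eqref{eq:ascent}.

3. The second inequality in \eqref{eq:wconvex} follows from \eqref{eq:ascent}. For the first, let $0<m<(w^a(x)-w(x))/a$, and let $\gamma$ be a unit speed geodesic from $x$ to a maximum point of $w$ on $B(x,a)$. The function $w(\gamma(t))-w(x)-mt$ vanishes at $t=0$ and is positive at the end of $\gamma$. Let $t_*$ be its last zero, and set $p=\gamma(t_*)$. Then $\sigma(p)\geq m$ by \eqref{eq:upper}, and \eqref{eq:ascent} gives
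\[w^b(x)\geq w^{b-t_*}(p)\geq w(p)+m(b-t_*)=w(x)+mb.\]
Letting $m$ increase to $(w^a(x)-w(x))/a$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
By scaling we may take $\Lambda=D=1$. Set
\[\alpha=\frac{1-\chi}{3-\chi}\quad\mbox{and}\quad\psi(t)=\eps^{1-\chi}(\eps+t)^\chi,\]
and let $E_0$ be the supremum in \eqref{eq:stability}. We always have $u(x)-v(x')\leq E_0+2$, so we may assume $\eps^\alpha\leq1/200$. For $s>0$ define the closed sets
\[Z_s=Y\cup\{Su\geq s\}\quad\mbox{and}\quad Z'_s=Y'\cup\{S(-v)\geq s\},\]
and set
\[E(s)=\sup\{u(x)-v(x')\,:\,(x,x')\in R,\mbox{ and }x\in Z_s\mbox{ or }x'\in Z_s'\}.\]
All slopes are at most $1$, so $E(2)=E_0$. The main point is to show that
\begin{equation}\label{eq:induction}
E(s)\leq E(2s)+C(\eps s)^\alpha\quad\mbox{for }\eps^\alpha\leq s\leq1.
\end{equation}
We divide the argument into five steps.

1. For $(x,x')\in R$ let $\tau_s=\tau_s(x,x')=\min\{\dist(x,Z_s),\dist(x',Z'_s)\}$. We claim that
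\begin{equation}\label{eq:near}
u(x)-v(x')\leq E(s)+2s\tau_s+\psi(\tau_s).
\end{equation}
Suppose that $\tau_s=\rho(x,z)$ with $z\in Z_s$, the other case being symmetric, and choose $z'$ with $(z,z')\in R$. By Lemma \ref{lem:slope}(iii), $|u(x)-u(z)|\leq s\tau_s$. A geodesic from $x'$ to $z'$ has length at most $\tau_s+\psi(\tau_s)$, and it avoids $Z_s'$ until it has traveled a distance $\tau_s$. Since $v$ is $1$-Lipschitz, $|v(x')-v(z')|\leq s\tau_s+\psi(\tau_s)$. This proves \eqref{eq:near}.

2. We construct the barrier. Fix $s\in[\eps^\alpha,1]$ and set
\[\kappa=(\eps s)^\alpha,\qquad r=\kappa/s,\qquad\delta=\psi(3r),\qquad\eta=\delta/r.\]
Then $\eps\leq r\leq1$ and $\kappa\leq1/200$. The choice of $\alpha$ gives $\eps^{1-\chi}r^\chi=\kappa^2r$, and so
\begin{equation}\label{eq:eta}
\delta\leq\eta\leq4\kappa^2.
\end{equation}
Adding the same constant to $u$ and $v$, we may assume $|u|\leq1$. Let $w$ be given by Lemma \ref{lem:patch} with this value of $s$, so that $|w|\leq3$. Define
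\[\phi(t)=t+16\kappa t^2,\]
and note that $1/2\leq\phi'\leq3/2$ on $[-3,3]$. The function
\[F(x,x')=\phi(w^r(x))-v_r(x')\]
is upper semicontinuous on the compact set $W=\{(x,x')\in R:\tau_{2s}(x,x')\geq r\}$.

3. We claim that $\tau_{2s}<3r$ at every maximum point of $F$ on $W$. Suppose instead that $(x,x')$ is a maximum point with $\tau_{2s}(x,x')\geq3r$. In particular, $x$ and $x'$ are at distance at least $3r$ from $Y$ and $Y'$, respectively.

Let $z$ maximize $w$ on $B(x,2r-\delta)$. Choose $p$ on a geodesic from $x$ to $z$ with $\rho(x,p)\leq r-\delta$ and $\rho(p,z)\leq r$, and choose $p'$ with $(p,p')\in R$. By \eqref{eq:distortion} we have $\rho'(x',p')\leq r$. Hence $(p,p')\in W$, $w^r(p)\geq w^{2r-\delta}(x)$, and $v_r(p')\leq v(x')$. The inequality $F(p,p')\leq F(x,x')$ now gives
\begin{equation}\label{eq:forward}
\phi(w^{2r-\delta}(x))-\phi(w^r(x))\leq v(x')-v_r(x').
\end{equation}
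In the same way, moving from $x'$ toward a minimum point of $v$ on $B(x',2r-\delta)$, we find $(q,q')\in W$ with $v_r(q')\leq v_{2r-\delta}(x')$ and $w^r(q)\geq w(x)$. Therefore
\begin{equation}\label{eq:backward}
v_r(x')-v_{2r-\delta}(x')\leq\phi(w^r(x))-\phi(w(x)).
\end{equation}
By Lemma \ref{lem:slope}(i) for $-v$, the left side of \eqref{eq:backward} is at least $1-\eta$ times the right side of \eqref{eq:forward}.

Write $t=w^r(x)$ and $a=w^r(x)-w(x)$. By \eqref{eq:wconvex} we have $a\geq sr=\kappa$ and $w^{2r-\delta}(x)\geq t+(1-\eta)a$. Since $\phi$ is convex and $\phi'(t)>0$, we conclude that
\[(1-\eta)^2a\phi'(t)\leq\phi(t)-\phi(t-a)=a\phi'(t)-16\kappa a^2.\]
Thus $16\kappa^2\leq16\kappa a\leq2\eta\phi'(t)\leq3\eta$. This contradicts \eqref{eq:eta}.

4. We prove \eqref{eq:induction}. By \eqref{eq:near} and \eqref{eq:eta},
\begin{equation}\label{eq:layer}
u(x)-v(x')\leq E(2s)+C\kappa\quad\mbox{whenever }(x,x')\in R\mbox{ and }\tau_{2s}(x,x')\leq3r.
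\end{equation}
On $W$, Lemma \ref{lem:slope}(iii) gives $w^r(x)\leq u^r(x)\leq u(x)+2\kappa$ and $v_r(x')\geq v(x')-2\kappa$. Hence
\[w(x)-v(x')\leq F(x,x')\leq u(x)-v(x')+C\kappa\quad\mbox{on }W.\]
Together with Step 3 and \eqref{eq:layer}, this shows that $w(x)-v(x')\leq E(2s)+C\kappa$ on $W$. The same bound holds on $R\setminus W$, by \eqref{eq:layer} and $w\leq u$. Since $w=u$ on $Z_s$, we obtain
\[u(x)-v(x')\leq E(2s)+C\kappa\quad\mbox{whenever }(x,x')\in R\mbox{ and }x\in Z_s.\]
Exchanging the two spaces and replacing $(u,v)$ by $(-v,-u)$ leaves $E$ unchanged, and gives the same bound when $x'\in Z_s'$. This is \eqref{eq:induction}.

5. Let $s_*$ be the smallest number of the form $2^{-j}$ with $s_*\geq\eps^\alpha$. Summing \eqref{eq:induction} over $s=1,1/2,\dots,s_*$ gives
\[E(s_*)\leq E_0+C\eps^\alpha\sum_{j\geq0}2^{-j\alpha}\leq E_0+C\eps^\alpha.\]
Since $\tau_{s_*}\leq1$, \eqref{eq:near} yields $u(x)-v(x')\leq E(s_*)+4\eps^\alpha+\psi(1)$ on all of $R$. As $\psi(1)\leq2\eps^\alpha$, this proves \eqref{eq:stability}. Optimality for $\chi=0$ is Proposition \ref{prop:sharp} in the appendix.
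\end{proof}

\section{Convergence proof}\label{sec:conv}

It remains to combine consistency with stability.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rate}]
The properties of $\mu$ were proved in Lemma \ref{lem:mu} and Proposition \ref{prop:strict}. We may assume $\Lip(g)=1$. Both $u_n$ and $u$ take values in $[\min g,\max g]$, so \eqref{eq:rate} is trivial if $\eps_n>1$. We therefore assume $\eps_n\leq1$ and work on the event of Theorem \ref{thm:consistency}, which does not depend on the labels. Under \eqref{eq:super}, the Borel--Cantelli lemma shows that this event almost surely occurs for all large $n$.

Let $\rho'=\rho_*$ in the case of Theorem \ref{thm:main}, and $\rho'(x,y)=\sigma_n|x-y|$ in the case of Theorem \ref{thm:rate}. Multiplying a metric by a constant does not change its $\infty$-harmonic functions. So in both cases $u$ is $\infty$-harmonic in $\T^d\setminus\O$ for $\rho'$.

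1. Let $\iota:M_n\to\T^d$ map each edge linearly onto a shortest segment between its endpoints. By \eqref{eq:Phi}, $\iota$ is $K$-Lipschitz. Since every point of $\T^d$ is within $\eps_n$ of $\Cn$, the set
\[R=\{(x,x')\in M_n\times\T^d\,:\,|\iota(x)-x'|\leq\eps_n\}\]
is a correspondence, and it contains $(x,x)$ for each vertex $x$. Let $e_n$ be the supremum of $|\rho_n(x,y)-\rho'(x',y')|$ over $(x,x'),(y,y')\in R$.

Every point of $M_n$ is within distance $h_n$ of a vertex, so the estimates of Theorem \ref{thm:consistency} extend to $R$ with an additional error $C\eps_n$. In the case of Theorem \ref{thm:main}, it follows that $e_n\to0$, and \eqref{eq:distortion} holds with $\chi=0$ and $\eps=e_n$. In the case of Theorem \ref{thm:rate}, we have $e_n\leq C\eps_n^{1/2}$. Moreover, since
\[|x'-y'|\leq2\eps_n+K\min\{\rho_n(x,y),\rho'(x',y')\},\]
in that case \eqref{eq:distortion} holds with $\chi=1/2$ and $\eps=C\eps_n$. In both cases the two spaces have diameter at most $C$.

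2. The labels are $K$-Lipschitz for both $\rho_n$ and $\rho'$, and by Lemma \ref{lem:lip} so are $u_n$ and $u$. Write $H_n=d_H(\O_n,\O)$ and let $(x,x')\in R$. If $x\in\O_n$, choose $y\in\O$ with $|x-y|\leq H_n$. Then
\[|u_n(x)-u(x')|\leq|g(x)-g(y)|+|u(y)-u(x')|\leq C(H_n+\eps_n).\]
If $x'\in\O$, choose $y\in\O_n$ with $|x'-y|\leq H_n$. Then $\rho_n(x,y)\leq CH_n+e_n$, and so
\[|u_n(x)-u(x')|\leq|u_n(x)-u_n(y)|+|g(y)-g(x')|\leq C(H_n+e_n).\]

3. Apply Theorem \ref{thm:stability} to the pairs $(u_n,u)$ and $(-u_n,-u)$. In the case of Theorem \ref{thm:main} we obtain
\[\max_{\Cn}|u_n-u|\leq C\big(H_n+\eps_n+e_n^{1/3}\big)\longrightarrow0.\]
In the case of Theorem \ref{thm:rate} we obtain $\max_{\Cn}|u_n-u|\leq C(H_n+\eps_n^{1/5})$, which by \eqref{eq:epsn} is \eqref{eq:rate}.
\end{proof}

\appendix

\section{Optimality of the stability exponent}

We construct a graph in which the solution is determined by a family of edges that shortest paths almost never use. Perturbing these edges moves the solution much more than it moves the metric.

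\begin{proposition}\label{prop:sharp}
Let $N\geq4$ be even and $r=1/N$. There is a finite graph with two systems of edge lengths, each of diameter at most $4$, whose metrics differ by at most $r^3$ when edges are identified affinely. There are also labels, $2$-Lipschitz for both metrics, whose two $\infty$-harmonic extensions differ by at least $r/1600$ at some vertex.
\end{proposition}

\begin{proof}
The vertices are the integer pairs $(i,k)$ with $0\leq i\leq N$ and $0\leq k\leq N^2/4$. We join $(i,k)$ to $(i\pm1,k')$ whenever $|k-k'|\leq N$. In the first system this edge has length
\[\ell(k,k')=r+r^3\left(\frac{(k-k')^2}{4}-\frac{k+k'}{2}\right)\in\left[\frac{3r}4,\frac{5r}4\right].\]
Let $\eta=r^2/100$. In the second system, we multiply the length of each edge from $(i,k)$ to $(i+1,k+1)$ by $1-\eta$, and that of each edge from $(i,k)$ to $(i-1,k+1)$ by $1+\eta$. No length changes by more than $r^3/80$. Every vertex is joined to $(0,0)$ by at most $5N/4$ edges, which gives the bound on the diameters.

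1. We compare the metrics. Consider a shortest path between two vertices, in either system. Let $k_0,k_1,\dots$ be its heights and $j_t=k_t-k_{t-1}$ their increments. Suppose that $j_t\leq j_{t+1}$, and that we are not in the case $j_t=j_{t+1}\in\{0,N,-N\}$. Then $k_t<N^2/4$, $j_t<N$ and $j_{t+1}>-N$, so we may raise $k_t$ by one. In the first system this changes the length by
\[\tfrac12r^3(j_t-j_{t+1}-1)\leq-\tfrac12r^3,\]
and in the second by at most $-r^3/2+4r^3/80<0$. This is impossible. Hence the increments are nonincreasing, and each of the values $\pm1$ occurs at most once. A geodesic between two arbitrary points therefore uses at most four modified edges, counting partial ones, and the metrics differ by at most $r^3$.

2. Let $Y$ be the set of vertices with $i\in\{0,N\}$ or $k=N^2/4$, and let $g(i,k)=ir$. This is $2$-Lipschitz for both metrics. In the first system the edges at each unlabeled vertex are symmetric under exchanging left and right. So by Lemma \ref{lem:graph} the extension is $u(i,k)=ir$. For the second system we use the barrier
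\[w(i,k)=ir+\theta r^2\big(i(N-i)-k\big),\qquad\theta=r/400,\]
which satisfies $w\leq g$ on $Y$. We check \eqref{eq:sub} at a vertex $(i,k)\notin Y$.

Let $\ell_0=\ell(k,k+1)$ and $b=r+\theta r^2(N-2i)\geq r/2$. Then
\begin{align*}
a_+&:=w(i+1,k+1)-w(i,k)=b-2\theta r^2,\\
a_-&:=w(i,k)-w(i-1,k+1)=b+2\theta r^2.
\end{align*}
Since $\eta(a_++a_-)\geq\eta r=a_--a_+$, we have
\begin{equation}\label{eq:balance}
\frac{a_+}{(1-\eta)\ell_0}\geq\frac{a_-}{(1+\eta)\ell_0}.
\end{equation}
The left side is the rate of ascent to $(i+1,k+1)$. It remains to show that the right side, which is the rate of descent to $(i-1,k+1)$, is the largest rate of descent. The function $w$ increases along every edge to column $i+1$. For $j\neq0$, the identity $\ell(k,k+1+j)=\ell_0+r^3j^2/4$ shows that the rate of descent to $(i-1,k+1+j)$ is at most
\[\frac{a_-+\theta r^2|j|}{(1-\eta)(\ell_0+r^3j^2/4)}\leq\frac{a_-}{\ell_0}\cdot\frac{1+r^2|j|/200}{(1-\eta)(1+r^2j^2/5)}\leq\frac{a_-}{(1+\eta)\ell_0}.\]
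This proves \eqref{eq:sub}.

3. Let $v$ be the extension for the second system. By Lemma \ref{lem:graph}, $w$ is $\infty$-subharmonic. Applying \eqref{eq:stability} with the diagonal correspondence and $\eps\to0$ gives $w\leq v$. Hence
\[v(N/2,0)-u(N/2,0)\geq\theta/4=r/1600.\qedhere\]
\end{proof}

\end{document}
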